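\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\newcommand\PP{\mathbb{P}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\oo{\mathcal{O}}
\newcommand\FF{\mathbf{F}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\SO{\mathrm{SO}}
\newcommand\OG{\mathrm{O}}
\newcommand\git{/\!\!/}

\begin{document}

\title{Hyperk\"ahler fourfolds and sums of three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iliev, Kapustka, Kapustka and Ranestad
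that a general EPW quartic section has a natural double cover which is a
hyper-K\"ahler fourfold of type $K3^{[2]}$ with a polarization of Beauville
degree $4$. We construct the cover as the space of representations of a
$(2,2)$-form, restricted to a variable $\PP^1\times\PP^1\subset\PP^2\times\PP^2$,
as a sum of three squares, modulo $\SO(3)$. When the form is a discriminant
$b_1^2+b_2^2+b_3^2-ac$, completing the square identifies this space birationally
with the Hilbert square of an intersection of three quadrics in $\PP^5$. The same
description yields the $\PP^1$-fibration on the Hilbert scheme of conics on a
Verra fourfold.
\end{abstract}

\maketitle
\tableofcontents

A compact K\"ahler manifold is called hyper-K\"ahler, or irreducible holomorphic
symplectic (IHS), if it is simply connected and its holomorphic $2$-forms are the
multiples of one everywhere non-degenerate form. The Hilbert square $S^{[2]}$ of a
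$K3$ surface is an example \cite{Be}, and its K\"ahler deformations are said to be
of type $K3^{[2]}$. Projective families of this type include the varieties of
lines on cubic fourfolds \cite{BD}, of Beauville degree $q=6$, and the double EPW
sextics \cite{OG06}, with $q=2$.

Iliev, G.~Kapustka, M.~Kapustka and Ranestad \cite{IKKR} discovered a family with
$q=4$, whose members are now called double EPW quartics. The purpose of this note
is to prove their main theorem using only the linear algebra of quadratic forms
and the four general facts listed in \S\ref{notation}.

\subsection{The Lagrangian degeneracy loci}
Let $V=U_1\oplus U_2$ be a sum of two $3$-dimensional complex vector spaces, with
a volume form $\vol$. Put
\[
W'=\wedge^2U_1\otimes U_2,\qquad W=U_1\otimes\wedge^2U_2 .
\]
The form $\eta(\omega,\omega')=\vol(\omega\wedge\omega')$ is symplectic on
$W'\oplus W\subset\wedge^3V$, and both summands are Lagrangian. The variety
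\[
C_{U_1}=\{[U]\in \mathrm{G}(3,V)\mid \dim(U\cap U_1)\geq 2\}
\subset\PP(\wedge^3U_1\oplus W')=\PP^9
\]
is the cone with vertex $[U_1]$ over $\PP(\wedge^2U_1)\times\PP(U_2)$. Each of its
points gives a Lagrangian subspace
$\bar T_U=(\wedge^2U\wedge V)/\wedge^3U_1$ of $W'\oplus W$. For a Lagrangian
subspace $\bar A\subset W'\oplus W$ set
\[
D_k^{\bar A}=\{[U]\in C_{U_1}\mid\dim(\bar T_U\cap\bar A)\geq k\}.
\]
The hypersurface $D_1^{\bar A}$ is called an \emph{EPW quartic section}.

\begin{thm}[{\cite[Theorem 0.1]{IKKR}}]\label{main}
Let $\bar A\in\mathrm{LG}(9,W'\oplus W)$ be general. Then $D_1^{\bar A}$ has a
natural double cover $X_{\bar A}$, with branch locus $D_2^{\bar A}$, which is an
IHS fourfold of type $K3^{[2]}$. The pullback of $\oo_{\PP^9}(1)$ is a polarization
of Beauville degree $q=4$.
\end{thm}

The proof also shows that the covering involution is anti-symplectic, that
$D_2^{\bar A}$ is a surface and is the singular set of $D_1^{\bar A}$, and that
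$X_{\bar A}$ is the only connected normal double cover of $D_1^{\bar A}$ that is
\'etale outside $D_2^{\bar A}$. In particular it is the cover constructed in
\cite{IKKR}.

\subsection{Construction via sums of squares}
A general $\bar A$ determines a form $f$ of bidegree $(2,2)$ on
$\PP^2\times\PP^2$. In Section \ref{squares} we define a point of $X_{\bar A}$ to
be a pair of lines together with a representation
\[
f|_{\PP^1\times\PP^1}=\psi_1^2+\psi_2^2+\psi_3^2
\]
by bilinear forms $\psi_k$, taken modulo $\SO(3)$. Dividing by $\OG(3)$ instead
gives $D_1^{\bar A}$. Thus $X_{\bar A}$ is a free quotient of the zero locus of a
section of a vector bundle. Its smoothness comes from generic smoothness, and its
canonical class from adjunction.

In Section \ref{special} we specialize to $f=b_1^2+b_2^2+b_3^2-ac$ and use the
identity
\[
\sum_{k=1}^3(au_k+b_k)^2-f
=a\Big(a\sum_{k=1}^3u_k^2+2\sum_{k=1}^3b_ku_k+c\Big).
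\]
The last factor is a net of quadrics in $\PP^5$, which cuts out a $K3$ surface $S$.
The identity turns representations of $f$ into secant lines of $S$, that is, into
points of $S^{[2]}$.

\subsection{The Hilbert scheme of conics}
The double cover $Y_f=\{z^2=f\}$ of $\PP^2\times\PP^2$ is called a \emph{Verra
fourfold}. It is a quadric section of the cone over the Segre variety, and a
general quadric section has this form in suitable coordinates. Let $F(Y_f)$ be the
Hilbert scheme of conics of bidegree $(1,1)$ on it. In Section \ref{conics} we
divide by a Borel subgroup of $\SO(3)$ and recover the second theorem of
\cite{IKKR}.

\begin{thm}[{\cite[Theorem 0.2]{IKKR}}]\label{main2}
Let $\bar A$ be general and let $f$ be the associated form, which is then a general
form of bidegree $(2,2)$. There is a smooth morphism $F(Y_f)\to X_{\bar A}$ all of
whose fibers are isomorphic to $\PP^1$.
\end{thm}

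\subsection{Relation to earlier work}
The proof of Theorem \ref{main} in \cite[\S 2]{IKKR}, which is also the one
reviewed in the recent paper \cite[\S 2.2]{Ma}, first determines the tangent cones
of $D_1^{\bar A}$. It then resolves the singularities, takes a double cover branched
along the exceptional divisor, and contracts the ramification divisor. The
deformation type is found through dimension counts in $\mathrm{LG}(10,20)$,
O'Grady's $K3$ surfaces of degree $10$ \cite{OG13}, and the rational map from their
Hilbert cubes to EPW cubes \cite{cubes}. None of these steps is needed here.

Later work offers substitutes for parts of that proof. Debarre and Kuznetsov
\cite{DK} construct double covers of quadratic and Lagrangian degeneracy loci from
reflexive sheaves, and give a smoothness criterion. The degeneration method of
\cite{KLSV} finds the deformation type of a manifold already known to be
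hyper-K\"ahler. In \cite[Theorem 5.1]{CKKM}, which builds on \cite{IKKR}, the derived
category of $Y_f$ is used to map $X_{\bar A}$ birationally to one of Yoshioka's
moduli spaces of twisted sheaves \cite{Yo}. We use none of these results.

Several ideas below are borrowed. The plan of specializing to a variety birational
to a Hilbert square and applying Huybrechts' theorem is that of \cite{IKKR};
compare \cite{BD,OG13}. The pencils of quadratic forms in Lemma \ref{reduction}
appear in \cite[\S 3]{IKKR}, with $z^2$ added, as the equations of quartic del Pezzo
surfaces in $Y_f$. The lemma itself is an instance of isotropic reduction, for
which see \cite{DK}. Passing from $\OG(n)$ to $\SO(n)$ is a classical way to cover
a symmetric determinantal variety \cite{We}, used for instance in \cite{Ho}.
Sending a secant line of an intersection of three quadrics to the pencil of
quadrics through it is a well-known Lagrangian fibration, see \cite[\S 2.1]{Sa}.
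Finally, our $K3$ surfaces have degree $8$ and contain a conic, as do the
projections from the node of the nodal surfaces of degree $10$ used in \cite{IKKR}.
What we add is the description of $X_{\bar A}$ by sums of squares and the direct
proofs of smoothness and birationality that it allows.

\subsection{Notation and standard facts}\label{notation}
We work over $\C$, and $\PP(E)$ is the space of lines in $E$. Put $V_1=U_1$ and
$V_2=\wedge^2U_2$, so that $W=V_1\otimes V_2$. Let
\[
G=\mathrm{G}(2,V_1)\times\mathrm{G}(2,V_2)\cong\PP^2\times\PP^2,\qquad
\FF=\Sym^2V_1^\vee\otimes\Sym^2V_2^\vee .
\]
We write $(L,M)$ for a point of $G$ and $\cL,\cM$ for the tautological subbundles.
Elements of $\FF$ are forms $f(x,y)$ of bidegree $(2,2)$ in $x\in V_1$ and
$y\in V_2$. Let $N=\C^3$ carry the complex bilinear form $u\cdot u'=\sum u_ku'_k$,
and write $u^2=u\cdot u$. Its isometry group is $\OG(3)=\SO(3)\times\{\pm1\}$.

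Besides textbook algebraic geometry we use the following.
\begin{enumerate}
\item[(F1)] For a $4$-dimensional space $E$, the map $\psi\mapsto\psi^2$ identifies
$\Hom(E,N)\git\OG(3)$ with the hypersurface $\{\det=0\}\subset\Sym^2E^\vee$. These are
the fundamental theorems of invariant theory for the orthogonal group
\cite[Chapter II]{We}.
\item[(F2)] If a reductive group acts on an affine scheme of finite type with
trivial stabilizers, the quotient map is a principal bundle in the \'etale
topology \cite[III.1]{Lu}.
\item[(F3)] The Hilbert square of a $K3$ surface is IHS. In a smooth projective
family over a connected base, all fibers are IHS if one is. On a fourfold of type
$K3^{[2]}$ one has $\chi(\oo)=3$, and an ample class $h$ satisfies $q(h)>0$ and
$h^4=3q(h)^2$. See \cite{Be} and \cite[\S\S 1--2]{Hu}.
\item[(F4)] Birational projective IHS manifolds are deformation equivalent
\cite[Theorem 4.6]{Hu}.
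\end{enumerate}
Quotients of schemes that are affine over $G$ are formed over affine open subsets
of $G$ and glued. Recall that taking invariants of a reductive group commutes with
base change.

\section{The construction -- sums of three squares}\label{squares}

In this section we rewrite $D_k^{\bar A}$ as a degeneracy locus of quadratic forms
in four variables, and then construct the double cover.

\subsection{EPW quartic sections as symmetric degeneracy loci}
For $f\in\FF$ let
\[
C_f=\{(L,M,g)\mid g\in\Sym^2(L\otimes M)^\vee,\
g(x\otimes y)=f(x,y)\text{ for all }x\in L,\ y\in M\},
\]
and let $D_k(f)\subset C_f$ be the subscheme where $g$ has corank at least $k$.

Choose a quadratic form $Q$ on $W$ with $Q(x\otimes y)=f(x,y)$. The quadratic forms
on $L\otimes M$ that vanish on all decomposable tensors make up the line
$\wedge^2L^\vee\otimes\wedge^2M^\vee$. In bases of $L$ and $M$ it is spanned by
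$\delta(w)=w_{11}w_{22}-w_{12}w_{21}$. Hence $C_f$ is the total space of
$\oo_G(1,1)$, with fibers
\begin{equation}\label{pencil}
g=Q|_{L\otimes M}+2t\delta,\qquad t\in\C .
\end{equation}
Since $\delta$ is non-degenerate, $\det g$ is a polynomial of degree $4$ in $t$ with
invertible leading coefficient. So the projection $\pi\colon D_1(f)\to G$ is finite
and flat of degree $4$, and
\begin{equation}\label{push}
\pi_*\oo_{D_1(f)}\cong\bigoplus_{k=0}^3\oo_G(-k,-k).
\end{equation}

A general Lagrangian $\bar A$ is transverse to $W'$, so it is the graph of a map
$\alpha\colon W\to W'$. Such a graph is Lagrangian exactly when
$\eta(\alpha(w),\tilde w)$ is symmetric in $w$ and $\tilde w$. We put
$Q(w)=\eta(\alpha(w),w)$ and call $f(x,y)=Q(x\otimes y)$ the form \emph{associated}
to $\bar A$. On the open cell $\Sym^2W^\vee$ of the Lagrangian Grassmannian, the map
$\bar A\mapsto f$ is a linear surjection onto $\FF$. Thus a general $\bar A$ gives a
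general $f$.

\begin{lem}\label{reduction}
Let $\bar A$ be transverse to $W'$, with associated form $f$. Then
$[U_1]\notin D_1^{\bar A}$, and there is an isomorphism
$C_{U_1}\setminus\{[U_1]\}\cong C_f$ that takes $D_k^{\bar A}$ to $D_k(f)$ for all
$k\geq1$, and $\oo_{\PP^9}(1)$ to the pullback of $\oo_G(1,1)$.
\end{lem}

\begin{proof}
The first claim holds because $\bar T_{U_1}=W'$. Any other point of the cone is
\[
U=\langle e_1,\ e_2,\ v_3+te_3\rangle
\]
for some bases $(e_i)$ of $U_1$ and $(v_j)$ of $U_2$ with
$\vol(e_1e_2e_3v_1v_2v_3)=1$; we omit wedge signs. Put
$L=\langle e_1,e_2\rangle\subset V_1$ and $M=\langle v_3v_1,v_3v_2\rangle\subset V_2$.
The map $[U]\mapsto(L,M)$ is the projection from the vertex. It pulls $\oo_G(1,1)$
back to $\oo_{\PP^9}(1)$, and $t$ is a coordinate on its fibers.

For $w=\sum_{i,j\leq2}w_{ij}\,e_iv_3v_j\in L\otimes M$ put
$\tau(w)=\sum_{i,j\leq2}w_{ij}\,e_ie_3v_j\in W'$. By its definition, $\bar T_U$ is
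spanned by the vectors $t\tau(w)+w$ and the five vectors
\[
e_1e_2v_1,\quad e_1e_2v_2,\quad e_1e_2v_3,\quad e_1e_3v_3,\quad e_2e_3v_3 .
\]
These five span the annihilator $(L\otimes M)^\perp$ in $W'\cong W^\vee$. Moreover
\[
\eta(\tau(w),\tilde w)=-(w_{11}\tilde w_{22}+w_{22}\tilde w_{11}
-w_{12}\tilde w_{21}-w_{21}\tilde w_{12}),
\]
which is the symmetric bilinear form of $-2\delta$.

Now $D_k^{\bar A}$ is the corank $k$ degeneracy locus of the map
\[
\bar T_U\longrightarrow (W'\oplus W)/\bar A\cong W',\qquad w'+w\longmapsto w'-\alpha(w).
\]
This map is the identity on $(L\otimes M)^\perp$. On the quotients by this subspace
it induces the map $L\otimes M\to(L\otimes M)^\vee$ given by the quadratic form
$-(Q|_{L\otimes M}+2t\delta)$. So sending $[U]$ to the point \eqref{pencil} of $C_f$ is
independent of the bases and matches the degeneracy loci. It is an isomorphism, as
one sees by choosing the bases locally on $G$.
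\end{proof}

\subsection{The double cover}
Consider the vector bundles
\[
\cH=(\cL\otimes\cM)^\vee\otimes N,\qquad
\cB=\Sym^2\cL^\vee\otimes\Sym^2\cM^\vee
\]
of ranks $12$ and $9$ on $G$. We use the same letters for their total spaces, of
dimensions $16$ and $13$. Define
\[
R_f=\{(L,M,\psi)\in\cH\mid \psi(x\otimes y)^2=f(x,y)
\text{ for all }x\in L,\ y\in M\}.
\]
This is the zero scheme of a section of the pullback of $\cB$ to $\cH$. The group
$\OG(3)$ acts on it through $N$, and we set
\[
X_f=R_f\git\SO(3).
\]
Let $\iota$ be the automorphism of $X_f$ induced by $\psi\mapsto-\psi$.

\begin{lem}\label{cover}
We have $X_f/\iota=D_1(f)$. In particular $X_f\to G$ is finite and surjective. If
$D_3(f)=\emptyset$, then $R_f\to X_f$ is a principal $\SO(3)$-bundle, and the fixed
points of $\iota$ are exactly the points over $D_2(f)$.
\end{lem}

\begin{proof}
The scheme $R_f$ is the preimage of $C_f$ under the map
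$\cH\to\Sym^2(\cL\otimes\cM)^\vee$, $\psi\mapsto\psi^2$. By (F1) and base change,
$X_f/\iota=R_f\git\OG(3)=D_1(f)$.

Suppose that $D_3(f)=\emptyset$, so that $\psi^2$ has rank $3$ or $2$ at each point of
$R_f$. If the rank is $3$, then $\psi$ is onto $N$ and its stabilizer in $\OG(3)$ is
trivial. If the rank is $2$, the image of $\psi$ is a non-degenerate plane, and the
stabilizer is generated by the reflection in that plane. In both cases the
stabilizer in $\SO(3)$ is trivial, so (F2) applies. Finally, $-\psi$ lies in the
$\SO(3)$-orbit of $\psi$ if and only if $\psi$ is fixed by an isometry of determinant
$-1$, that is, if and only if the rank is $2$.
\end{proof}

\begin{defi}
A form $f\in\FF$ is \emph{regular} if $D_3(f)=\emptyset$ and the scheme $R_f$ is smooth
of pure dimension $7$.
\end{defi}

The existence of regular forms will follow from Lemma \ref{regular}.

\begin{prop}\label{family}
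The regular forms make up a Zariski open subset of $\FF$. Over it, the $X_f$ are the
fibers of a smooth projective morphism. They have pure dimension $4$ and trivial
canonical bundle.
\end{prop}

\begin{proof}
Let $\mathcal R\subset\FF\times\cH$ be the family of all $R_f$. Since
$\FF\otimes\oo_G\to\cB$ is surjective, $\mathcal R$ is an affine bundle over $\cH$, so
it is smooth of dimension $\dim\FF+7$. The quotient
$\mathcal X=\mathcal R\git\SO(3)$ has fibers $X_f$. It is finite over $\FF\times G$, by
the argument for a single $f$ with $Q$ chosen linearly in $f$. So
$\mathcal X\to\FF$ is projective.

The closed subset of $\mathcal X$ where $\psi^2$ has rank at most $1$ therefore has
closed image in $\FF$. Over the complement of this image,
$\mathcal R\to\mathcal X$ is a principal bundle, so $\mathcal X$ is smooth of
dimension $\dim\FF+4$. A form $f$ in this complement is regular if and only if $X_f$
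is smooth of pure dimension $4$, that is, if and only if $\mathcal X\to\FF$ is smooth
along $X_f$. By properness this is an open condition.

Let $f$ be regular. We have $\omega_G=\oo(-3,-3)$, $\det\cH=\oo(6,6)$ and
$\det\cB=\oo(9,9)$. By adjunction, $\omega_{R_f}$ is the pullback of
\[
\omega_G\otimes(\det\cH)^{-1}\otimes\det\cB\cong\oo_G .
\]
The group $\SO(3)$ preserves the section defining $R_f$ and acts trivially on these
three line bundles. Hence $R_f$ has an invariant nowhere vanishing $7$-form.
Contract it with the three vector fields given by a basis of $\mathfrak{so}(3)$. Since
$\SO(3)$ acts trivially on $\wedge^3\mathfrak{so}(3)$, the result descends to a nowhere
vanishing $4$-form on $X_f$.
\end{proof}

\section{The special case -- discriminants of nets of quadrics}\label{special}

Let $P$ be the vector space of triples $p=(a,b,c)$, where $a(y)$ is a linear form on
$V_2$, $b=(b_1,b_2,b_3)\colon V_1\times V_2\to N$ is bilinear, and $c(x,y)$ is a form
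of bidegree $(2,1)$. To $p$ we attach the form
\[
f_p=b^2-ac\in\FF
\]
and the net of quadrics in $\PP(N\oplus V_1)=\PP^5$ given by
\[
\Phi_y(u,x)=a(y)\,u^2+2\,u\cdot b(x,y)+c(x,y),\qquad y\in V_2 .
\]
They are related by
\begin{equation}\label{square}
\big(a(y)u+b(x,y)\big)^2-f_p(x,y)=a(y)\,\Phi_y(u,x).
\end{equation}
Let $S_p\subset\PP^5$ be the base scheme of the net.

\subsection{Smoothness}

\begin{lem}\label{K3}
For general $p\in P$, the scheme $S_p$ is a smooth $K3$ surface. It contains at most
finitely many lines.
\end{lem}

\begin{proof}
To give $p$ is to give three quadratic forms vanishing on the smooth conic
$\Gamma=\{x=0,\ u^2=0\}$. By Bertini's theorem, three general ones meet transversally
outside $\Gamma$. At a point of $\Gamma$ their differentials are three arbitrary
vectors in the $4$-dimensional conormal space. Linear dependence has codimension
$2>\dim\Gamma$, so for general $p$ it occurs nowhere on $\Gamma$. Thus $S_p$ is a smooth
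complete intersection of three quadrics, hence a $K3$ surface. A line on it has
normal bundle $\oo(-2)$, so it is an isolated point of the scheme of lines on $S_p$.
\end{proof}

\begin{lem}\label{regular}
For general $p\in P$, the form $f_p$ is regular.
\end{lem}

\begin{proof}
Consider the morphism over $G$
\[
\rho\colon P\times G\to\cB,\qquad (p,L,M)\mapsto f_p|_{L\times M}.
\]
The set $P^\circ$ of those $p$ for which $\rho$ is smooth along $\{p\}\times G$ is open,
because $G$ is complete. We claim that it contains the point given in coordinates by
\[
a=y_3,\qquad b_k=x_k(y_1-ky_2)\quad(k=1,2,3),\qquad c=(x_1^2+x_2^2+x_3^2)\,y_2 .
\]
The differential of $p\mapsto f_p$ sends $(\dot a,\dot b,\dot c)$ to
$2b\cdot\dot b-a\dot c-\dot ac$. Its image is the part of bidegree $(2,2)$ of the ideal
$(a,b_1,b_2,b_3,c)$. Let $l=\sum l_kx_k\neq0$ be an equation of $L$. Restriction from
$\FF$ to the fiber of $\cB$ at $(L,M)$ is surjective and kills the multiples of $l$.
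So it suffices to show that the ring $\C[x,y]/(a,b_1,b_2,b_3,c,l)$ vanishes in
bidegree $(2,2)$.

In this ring $y_3=0$ and $x_ky_1=kx_ky_2$. For $j\neq k$ we get
$jx_jx_ky_2=x_jx_ky_1=kx_jx_ky_2$, so these products vanish. The part of bidegree
$(2,2)$ is therefore spanned by the three elements $\epsilon_k=x_k^2y_2^2$. The
vanishing of $y_2c$, $y_1c$ and $x_ky_2^2\,l$ gives
\[
\epsilon_1+\epsilon_2+\epsilon_3=0,\qquad
\epsilon_1+2\epsilon_2+3\epsilon_3=0,\qquad
l_k\epsilon_k=0\quad(k=1,2,3).
\]
Since $l\ne0$, one $\epsilon_k$ is zero, and the first two equations then kill the other
two. This proves the claim.

So $P^\circ\times G\to\cB$ is smooth of relative dimension $\dim P-9$. Its base change
along the map $\cH\to\cB$, $\psi\mapsto\psi(x\otimes y)^2$, is then a smooth scheme of
pure dimension $\dim P+7$, whose fiber over $p$ is $R_{f_p}$. This fiber is non-empty
by Lemma \ref{cover}. By generic smoothness it is smooth of pure dimension $7$ for
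general $p$.

If $D_3(f_p)\neq\emptyset$, then some $f_p|_{L\times M}$ is the square of a single
bilinear form. Such squares make up a subset of $\cB$ of dimension $4+4=8$. Its
preimage in $P^\circ\times G$ has dimension at most $\dim P-1$, so it does not
dominate $P$.
\end{proof}

\subsection{From sums of squares to secant lines}

\begin{prop}\label{birational}
For general $p\in P$, the fourfold $X_{f_p}$ is irreducible and birational to
$S_p^{[2]}$.
\end{prop}

\begin{proof}
Write $f=f_p$ and $S=S_p$. A line in $\PP(N\oplus V_1)$ disjoint from the plane
$\PP(N)$ is the graph $\ell_\phi$ of a unique linear map $\phi\colon L\to N$, with
$L\in\mathrm{G}(2,V_1)$. Let $G^\circ\subset G$ be the set of pairs $(L,M)$ such that
\begin{enumerate}
\item $M\cap\ker a$ is a line $\langle m\rangle$, and the quadratic form
$f(\,\cdot\,,m)=b(\,\cdot\,,m)^2$ is non-degenerate on $L$;
\item no line contained in $S$ is the graph of a map $L\to N$.
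\end{enumerate}
Condition (1) is open. It can be satisfied because, $p$ being general,
$b(\,\cdot\,,m)\colon V_1\to N$ is an isomorphism for some $m\in\ker a$. Condition (2)
excludes finitely many $L$, by Lemma \ref{K3}. So $G^\circ$ is open and dense. By Lemma
\ref{regular} and Proposition \ref{family}, $X_f$ is smooth of pure dimension $4$. As
it is finite over $G$, the preimage $X^\circ$ of $G^\circ$ is dense in $X_f$.

Fix $(L,M)\in G^\circ$. By Lemma \ref{cover}, the points of $X_f$ over $(L,M)$ are the
$\SO(3)$-orbits of the maps $\psi$ with $(L,M,\psi)\in R_f$. For any such $\psi$, both
$x\mapsto\psi(x\otimes m)$ and $x\mapsto b(x,m)$ are isometric embeddings into $N$ of
the non-degenerate plane $(L,f(\,\cdot\,,m))$. The group $\SO(3)$ acts simply
transitively on these embeddings, because an orthonormal pair in $N$ extends in
exactly one way to an orthonormal basis of determinant $1$. Hence each orbit contains
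exactly one $\psi$ that agrees with $b$ on $L\otimes m$. Equivalently, it contains
exactly one $\psi$ of the form
\begin{equation}\label{normal}
\psi(x\otimes y)=a(y)\,\phi(x)+b(x,y),\qquad\phi\in\Hom(L,N).
\end{equation}
Since $a|_M\neq0$, the map $\phi$ is determined by $\psi$. For the same reason,
\eqref{square} shows that a map of the form \eqref{normal} lies in $R_f$ if and only
if $\Phi_y(\phi(x),x)=0$ for all $x\in L$ and $y\in M$. We have obtained a bijection
\begin{equation}\label{bijection}
X^\circ\longleftrightarrow
\{(L,M,\phi)\mid (L,M)\in G^\circ,\ \Phi_y|_{\ell_\phi}=0\text{ for all }y\in M\}.
\end{equation}

Now let $\xi\in S^{[2]}$ span a line that is disjoint from $\PP(N)$ and not contained
in $S$. This line is the graph of a map $\phi_\xi\colon L_\xi\to N$. The forms
$\Phi_y$ restrict on it to multiples of the equation of $\xi$, not all zero. So those
that vanish on it are given by a $2$-dimensional subspace $M_\xi\subset V_2$. The
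triple $(L_\xi,M_\xi,\phi_\xi)$ depends regularly on $\xi$. Let
$\Omega\subset S^{[2]}$ be the open set of such $\xi$ with $(L_\xi,M_\xi)\in G^\circ$.
Then \eqref{normal} defines a morphism $\Omega\to X^\circ$.

This morphism is bijective. Indeed, take $(L,M,\phi)$ as in \eqref{bijection}. The line
$\ell_\phi$ lies on the quadrics of the pencil $M$, and by (2) it does not lie on $S$.
So $\xi=\ell_\phi\cap S$ is cut out on $\ell_\phi$ by one non-zero quadratic form and has
length $2$. It is the unique point of $\Omega$ that gives $(L,M,\phi)$.

Since $X^\circ$ is non-empty and $S^{[2]}$ is irreducible, $\Omega$ is dense in
$S^{[2]}$, and $X^\circ$ and $X_f$ are irreducible. A bijective morphism of complex
varieties is birational.
\end{proof}

\begin{rem}
The map $X_f\to G$ has degree $8$, and \eqref{bijection} displays its fibers. The pencil
$M$ cuts out a quartic del Pezzo surface in $\PP(N\oplus L)=\PP^4$ containing the conic
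$\Gamma$. When it is smooth, $8$ of its $16$ lines are disjoint from $\Gamma$.
\end{rem}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Take $p\in P$ general and put $X_0=X_{f_p}$. By Lemma \ref{regular} and Propositions
\ref{family} and \ref{birational}, $X_0$ is a smooth connected projective fourfold with
trivial canonical bundle, birational to $S_p^{[2]}$. The fundamental group and the
algebra of holomorphic forms are birational invariants of smooth projective
varieties. So $X_0$ is simply connected, and $H^0(\Omega^2_{X_0})$ is spanned by a form
$\sigma$ with $\sigma\wedge\sigma\neq0$. Being a non-zero section of a trivial line
bundle, $\sigma\wedge\sigma$ vanishes nowhere. Thus $X_0$ is IHS, and it is of type
$K3^{[2]}$ by (F4).

The set of regular forms is open in the vector space $\FF$ and contains $f_p$, so it
is dense and connected. By Proposition \ref{family} and (F3), $X_f$ is an IHS fourfold of
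type $K3^{[2]}$ for every regular $f$. The form $f$ associated to a general $\bar A$ is
regular, and we set $X_{\bar A}=X_f$. By Lemmas \ref{reduction} and \ref{cover},
$X_{\bar A}/\iota=D_1^{\bar A}$, and the fixed locus of $\iota$ is the preimage of
$D_2^{\bar A}$.

By \eqref{push} and the K\"unneth formula,
\[
H^2(X_{\bar A},\oo)^\iota=H^2(D_1^{\bar A},\oo)=0 .
\]
So $\iota$ is anti-symplectic, and in particular it is not the identity. Hence
$X_{\bar A}\to D_1^{\bar A}$ is a double cover branched exactly along $D_2^{\bar A}$.

By Lemma \ref{reduction}, the pullback $h$ of $\oo_{\PP^9}(1)$ is the pullback of
$\oo_G(1,1)$ under the finite map $X_{\bar A}\to G$ of degree $2\cdot4=8$. So $h$ is ample
and $3q(h)^2=h^4=8\cdot6=48$. This gives $q(h)=4$.

It remains to justify the assertions made after the statement of the theorem. The
involution $\iota$ has fixed points, because $\chi(\oo_{X_{\bar A}})=3$ is odd. At a fixed
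point both eigenspaces of $d\iota$ are isotropic for the symplectic form, so both have
dimension $2$. Hence $D_1^{\bar A}$ is locally analytically $\C^2\times(\C^2/\pm1)$ along
$D_2^{\bar A}$, which is therefore a surface and is the singular set. Removing the fixed
surface from $X_{\bar A}$ leaves it simply connected, so
$\pi_1(D_1^{\bar A}\setminus D_2^{\bar A})=\Z/2$. The smooth locus of $D_1^{\bar A}$ thus has
exactly one connected \'etale double cover, and $X_{\bar A}$ is the normalization of
$D_1^{\bar A}$ in its function field. In particular the cover depends only on
$D_1^{\bar A}$.
\end{proof}

\section{A second quotient -- conics on the Verra fourfold}\label{conics}

Let $C'\subset\PP(\C\oplus W)$ be the cone over $\PP(V_1)\times\PP(V_2)$ with its vertex
removed, and let $z$ be the coordinate on the summand $\C$. Then
$Y_f=\{z^2=f\}\subset C'$.

In this section we use coordinates on $N$ in which $u^2=u_0^2+u_1u_2$. The maps
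\[
(u_0,u_1,u_2)\mapsto\big(u_0+ru_1,\ su_1,\ s^{-1}(u_2-2ru_0-r^2u_1)\big),
\qquad r\in\C,\ s\in\C^*,
\]
form a Borel subgroup $B\subset\SO(3)$, and $\SO(3)/B\cong\PP^1$. Let
\[
E=\{(L,M,\psi_0,\psi_1)\mid (L,M)\in G,\ \psi_0,\psi_1\in(L\otimes M)^\vee,\ \psi_1\neq0\}.
\]
The group $B$ acts on $E$ by $(\psi_0,\psi_1)\mapsto(\psi_0+r\psi_1,s\psi_1)$. This makes
$E$ a principal $B$-bundle over the smooth irreducible variety $Z$ of triples
$(L,M,\Pi)$, where $\Pi=\{z=\psi_0,\ \psi_1=0\}$ is a plane in
$\PP(\C\oplus(L\otimes M))$ not passing through the vertex.

\begin{lem}\label{hilb}
The map $(L,M,\Pi)\mapsto\Pi\cap C'$ is an isomorphism from $Z$ onto the Hilbert scheme
of conics of bidegree $(1,1)$ in $C'$.
\end{lem}

\begin{proof}
Each $\Pi\cap C'$ projects isomorphically onto the $(1,1)$-curve $\{\psi_1=0\}$ in
$\PP(L)\times\PP(M)$, so the map is a well-defined morphism. Conversely, let
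$C\subset C'$ be a conic of bidegree $(1,1)$. It is reduced, since a double line has even
bidegree, and its two projections are lines $\PP(L)$ and $\PP(M)$. Its plane $\Pi$ misses
the vertex. Otherwise $C$ would project to a line on the Segre variety, and one of the
two projections would contract it. So $\Pi$ is not contained in the quadric cone over
$\PP(L)\times\PP(M)$, and it meets that cone exactly in $C$. The morphism is therefore
bijective.

The variety $C'$ is homogeneous under the group generated by
$\mathrm{GL}(V_1)\times\mathrm{GL}(V_2)$ and the translations of $z$ by linear forms on
$W$. So its tangent bundle is globally generated, and the normal bundle $\mathcal N$ of
$C$ in $C'$ is generated by global sections outside a finite set. As
$H^1(\oo_C)=0$, this gives $H^1(\mathcal N)=0$. The Hilbert scheme is thus smooth, and
the bijective morphism is an isomorphism by Zariski's main theorem.
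\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $f$ be regular. By Lemma \ref{hilb}, $F(Y_f)\subset Z$ is the zero scheme of the
section defined by $z^2-f$ of the vector bundle with fibers $H^0(\oo_C(2))$. Pulled back
to $E$, this bundle is the quotient of $\cB$ by the subbundle
$\psi_1\cdot(\cL\otimes\cM)^\vee$, and the section is the class of $\psi_0^2-f$. So the
preimage of $F(Y_f)$ in $E$ is the scheme on which
\[
f|_{L\times M}=\psi_0^2+\psi_1\psi_2
\]
for a bilinear form $\psi_2$, which is necessarily unique. This identifies the preimage
$B$-equivariantly with the open subscheme $\{\psi_1\neq0\}$ of $R_f$. Since
$D_3(f)=\emptyset$, that subscheme is all of $R_f$. Hence $F(Y_f)=R_f/B$. By Lemma
\ref{cover}, the map
\[
F(Y_f)=R_f/B\longrightarrow R_f/\SO(3)=X_f
\]
is an \'etale locally trivial bundle with fiber $\SO(3)/B\cong\PP^1$.
\end{proof}

\end{document}
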